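\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\title[Indecomposable summands of $BP\langle n\rangle$-cooperations]{On the indecomposable summands of the $BP\langle n\rangle$-cooperations algebra}
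\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahowald and Kane split the cooperations of connective $K$-theory along the Brown--Gitler weights, and Tatum did the same for $\BP2$. Above height one, the weights do not give the finest splitting. At every prime and every height $n\ge1$, we decompose $\BP n\wedge\BP n$ into finite $\BP n$-modules that are indecomposable even as spectra, and we determine the degree and multiplicity of every summand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the finest splitting of $\BP n\wedge\BP n$ (Theorem~\ref{main}). Section~\ref{motivation} recalls the known splittings and states the result, and Section~\ref{summary} describes the proof. We fix a prime $p$ and a height $n\ge1$, and write $q=2(p-1)$ and $H=H\F_p$. Spectra and their smash products are $p$-completed.

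\subsection{Motivation}\label{motivation}

\subsubsection{Cooperations}
The $E_1$-page of the Adams spectral sequence based on a ring spectrum $R$ is made from the smash powers of $R$. For $R=\BP n$, the $R$-module $R\wedge R$ is not free, so one needs to know what its summands are. Throughout, $R$ is a \emph{form of $\BP n$} in the sense of Hahn--Wilson \cite{HW}: an $\mathbb E_1$-$MU$-algebra for which $\Z_p[v_1,\dots,v_n]\to R_*$ is an isomorphism.

\subsubsection{Brown--Gitler splittings}
Let $\Lambda=E(Q_0,\dots,Q_n)$. The homology of $R$ is
\[
M=\F_p[t_1,t_2,\dots]\otimes E(\tau_{n+1},\tau_{n+2},\dots),\qquad |t_m|=2p^m-2,\quad|\tau_m|=2p^m-1,
\]
and $\Lambda$ preserves the weight grading given by $\wt(t_m)=\wt(\tau_m)=p^m$. The part of weight $pk$ is the suspended Brown--Gitler comodule $\Sigma^{qk}B_{n-1}(k)$ \cite{Cu1,Cu2}. At height one, splittings of this kind were realized by Mahowald \cite{Ma} and Kane \cite{Ka}. At height two, Culver \cite{Cu1,Cu2} separated the Eilenberg--Mac Lane part of $R\wedge R$ from a $v_2$-torsion free part. Tatum \cite{Ta} then obtained an equivalence of $\BP2$-modules
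\begin{equation}\label{tatum}
\BP2\wedge\BP2\simeq\bigvee_{k\ge0}\Sigma^{qk}\BP2\wedge l_k,
\end{equation}
where the $l_k$ are the Brown--Gitler spectra of Goerss--Jones--Mahowald \cite{GJM}. For motivic analogues at low heights, see \cite{MPT}.

\subsubsection{The finest splitting}
At height one, each weight contributes a single invertible $\Lambda$-module together with free modules (compare \cite{AP}). At greater heights the weight pieces decompose further. Let
\[
W=\{t_1^{a_1}\cdots t_n^{a_n}\mid 0\le a_j<p^{n+1-j}\},
\]
a set of $p^{n(n+1)/2}$ monomials. Then $M$ is a sum of shifted copies of one smaller $\Lambda$-module, indexed by $W$. For $n=p=2$ the smaller module is $H_*tmf$, whose weight pieces are the $bo$-Brown--Gitler comodules; see \cite{BOSS}. We show that this finer decomposition is always realized. We also show that, once the Eilenberg--Mac Lane spectra have been split off, no further splitting exists.

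\begin{theorem}[Main Theorem]\label{main}
Let $p$ be any prime, $n\ge1$, and $R$ any form of $\BP n$. There are finite $R$-modules $C_d$ and $V_d$, for $d\ge0$, and an equivalence of left $R$-modules
\[
R\wedge R\simeq\bigvee_{w\in W}\ \bigvee_{d\ge0}\Sigma^{|w|}(C_d\vee V_d),
\]
with the following properties.
\begin{enumerate}
\item The endomorphism ring of the underlying spectrum of $C_d$ is local. In particular, $C_d$ is indecomposable as a spectrum. No two of $H,C_0,C_1,\dots$ are equivalent up to suspension.
\item The $R_*$-module $\pi_*C_d$ is even and torsion free, of rank $\binom{d+n-1}{n-1}$.
\item The module $V_d$ is a finite wedge of suspensions of $H$. The number of copies of $\Sigma^jH$ is the coefficient of $x^j$ in the polynomial $\Omega_d(x,1)$ of Definition~\ref{omega}.
\item The summands with $\wt(w)+dp^{n+1}=pk$ form a finite $R$-module whose homology relative to $R$ is $\Sigma^{qk}B_{n-1}(k)$.
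\end{enumerate}
\end{theorem}

For large $k$, the module in (4) has exactly $p^{n(n-1)/2}$ indecomposable summands that are not Eilenberg--Mac Lane spectra. In particular, for $k\ge p^2$ the summand $\BP2\wedge l_k$ of \eqref{tatum} has exactly $p$ of them (Corollary~\ref{retracts}).

One question remains unanswered here. For $n\ge3$ we do not show that the modules in (4) have the form $R\wedge Y$ for finite spectra $Y$, and we construct no new Brown--Gitler spectra. For the indecomposable summands, the use of modules cannot be avoided: $C_1$ is not of the form $R\wedge Y$ if $p$ is odd and $n\ge2$, or if $p=2$ and $n\ge4$ (Proposition~\ref{hopf}).

\subsection{Summary of the paper}\label{summary}

Section~\ref{background} sets up quotients of polynomial $MU$-algebras and decomposes $M$ into shifts of finite $\Lambda$-modules $M_d$.

Section~\ref{bundles} attaches to $M_d$ a vector bundle $\cV_d$ on $\PP^n$, by the construction of Bernstein--Gelfand--Gelfand \cite{BGG}. We regard a point of $\PP^n$ as an additive polynomial. Its roots determine lines on which $\cV_d$ splits explicitly, and these lines show that $\cV_d$ has only scalar endomorphisms. The same bundles give a vanishing line for the odd part of the Adams $E_2$-page for self-maps of $R$. Lines of this kind are due to Angeltveit--Lind \cite{AL} and Lee \cite{Le}, for odd $p$ and for small $n$ at $p=2$. We need an explicit slope at all primes.

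Section~\ref{construction} constructs the splitting. We use the vanishing line to present $MU\wedge R$ by equations on the coefficients of $[p]\gamma$, where $\gamma$ is a $p$-typical curve. We then add curves and extract roots of Witt vectors, to replace these equations by homogeneous ones in $t_1^{p^n},\dots,t_n^p,t_{n+1},\dots$. This second step produces the refinement indexed by $W$.

Section~\ref{summands} removes the Eilenberg--Mac Lane summands and uses the bundles to show that the remaining spectra are indecomposable.

\section{Background}\label{background}

\subsection{Relative homology}

Quillen's ring maps $BP\to MU\to BP$ give $MU_*=BP_*[x_j\mid j\ne p^i-1]$, with each $x_j$ in the kernel of the second map. Let $F$ be the $p$-typical formal group law over $BP_*$. We use the Araki generators, so that $v_0=p$ and $[p]_F(z)=\sum^F v_iz^{p^i}$. Put $I=(v_0,v_1,\dots)$ and $\fm=I+(x_j)$. Then $F$ is additive modulo $I$, and the elements of $I$ have zero mod $p$ Hurewicz image. See \cite[Chapter~4 and Appendix~A2]{Ra}. Write $A$ for the Steenrod algebra. For every form, $H^*R=A\otimes_\Lambda\F_p$ \cite[Proposition~1.7]{Wi}.

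As in \cite{BL,Ta}, put $H^R_*N=\pi_*(H\wedge_RN)$ for a left $R$-module $N$. For an $MU$-module $X$, put
\[
H^{MU}_*X=\pi_*(H\wedge_{MU}X)=H^R_*(R\wedge_{MU}X).
\]
These functors detect equivalences of bounded below modules of finite type, as one sees from the lowest homotopy group of the cofiber.

We have $H\simeq R\wedge_{MU}MU/v_0\wedge_{MU}\dots\wedge_{MU}MU/v_n$. The Bockstein of $MU/v_i$ gives an $R$-linear operation $Q_i$ on $H$, and these operations make $H^R_*N$ a $\Lambda$-module, naturally in $N$. The Bockstein of $MU/v_i$ is a derivation for every product on $MU/v_i$ \cite[Section~3]{St}, and $H$ has only one unital product. So $Q_i$ is a derivation. With the usual signs, its image in $A$ is the Milnor primitive.

\subsection{Quotients of polynomial algebras}

The composite of the $J$-homomorphism $ku\to\mathrm{pic}(\Sph)$ with $\mathrm{pic}(\Sph)\to\mathrm{pic}(MU)$ is null on the connected cover of $ku$. It therefore gives an $\mathbb E_\infty$-map $\Z\to\mathrm{Pic}(MU)$ sending $1$ to $\Sigma^2MU$. Given variables of positive even degrees, finitely many in each degree, we take the Thom spectrum over the monoid of monomials. This is a commutative $MU$-algebra whose homotopy is the polynomial ring over $MU_*$ on those variables. We call it a \emph{polynomial $MU$-algebra}. It is graded by the monoid and natural in the monoid.

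For a commutative ring spectrum $P$ and elements $f_1,f_2,\dots$ of $P_*$, let $P/(f)$ be the smash product over $P$ of the cofibers $P/f_a$. An infinite smash product means the colimit of the finite ones.

\begin{lemma}\label{koszul}
Let $P$ be a polynomial $MU$-algebra, and suppose that $f_a\equiv\sum_iv_ig_{a,i}$ modulo $I^2P_*$. Then
\[
H^{MU}_*(P/(f))\cong(P_*/\fm)\otimes E(\sigma_1,\sigma_2,\dots),\qquad|\sigma_a|=|f_a|+1,
\]
as $P_*/\fm$-modules. The operation $Q_i$ is the $P_*/\fm$-linear derivation with $Q_i\sigma_a=g_{a,i}$.
\end{lemma}

\begin{proof}
The homology of $P/f_a$ is free on $1$ and $\sigma_a$. Let $Z$ be the quotient of $R$ by the $v_j$ with $j\le n$ and $j\ne i$. Then $Q_i$ is the Bockstein of $H=Z/v_i$. The image of $f_a$ in $\pi_*(Z\wedge_{MU}P)$ is $v_ig_{a,i}$ modulo $v_i^2$, which gives the formula for $Q_i\sigma_a$. The general case follows from the K\"unneth isomorphism over $P_*/\fm$, because $Q_i$ is a derivation.
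\end{proof}

\begin{lemma}\label{substitute}
Let $P$ be a polynomial $MU$-algebra, and let $P'$ be a commutative $MU$-algebra whose homotopy is an even integral domain. Let $f_a\in P_*$, and let $f'_b\in P'_*$ be nonzero. Suppose that a map $\phi\colon P_*\to P'_*$ of graded $MU_*$-algebras sends each $f_a$ into the ideal $(f')$. Then there is a unit-preserving $MU$-module map $P/(f)\to P'/(f')$ which is $\phi$-linear on $\pi_*$ and on $H^{MU}_*$.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of $P''=P\wedge_{MU}P'$ by the $f'_b$ and by the elements $t-\phi(t)$, where $t$ runs over the variables of $P$. The map $P'/(f')\to Z$ is an equivalence.

A nonzero element $g\in P''_*$ acts on $P''/g$ by a null module map. Indeed, $P''/g$ is even, so a self-map of even degree is determined by its value on the unit. Hence every element of the ideal defining $Z$ acts on $Z$ by a null map. This applies to each $f_a$. So the unit $P\to Z$ extends over the quotients by $f_1,f_2,\dots$ in turn, as a map of $P$-modules.
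\end{proof}

\subsection{The decomposition in homology}

On $M\cong H_*R$, the operation $Q_i$ is the $\F_p[t_1,t_2,\dots]$-linear derivation with
\[
Q_i\tau_m=t_{m-i}^{p^i}.
\]
At $p=2$ we use this description only as a $\Lambda$-module. Put $u_i=t_{n+1-i}^{p^i}$ for $0\le i\le n$. The subalgebra
\[
M'=\F_p[u_n,\dots,u_1,u_0,t_{n+2},t_{n+3},\dots]\otimes E(\tau_{n+1},\tau_{n+2},\dots)
\]
is closed under the $Q_i$, and its weights are multiples of $p^{n+1}$. Let $M_d\subset M'$ be the part of weight $dp^{n+1}$. It is a finite $\Lambda$-module, and
\begin{equation}\label{algsplit}
M=\bigoplus_{w\in W}\bigoplus_{d\ge0}wM_d.
\end{equation}
Following Culver, we call the number of factors $\tau_m$ in a monomial its \emph{length}. Each $Q_i$ lowers length by one.

\section{The associated vector bundles}\label{bundles}

\subsection{Good modules}

Let $\Bbbk=\overline\F_p$ and $S=\Bbbk[v_0,\dots,v_n]$, where $v_0$ is now an indeterminate. Let $U$ be the complement of the origin in $\operatorname{Spec}S$, and let $\PP^n=\operatorname{Proj}S$ for the standard grading.

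Consider a finite graded $\Lambda$-module $K$ with a second grading $K=\bigoplus_{j\ge0}K_{(j)}$, called length, which each $Q_i$ lowers by one. Then $\partial=\sum v_iQ_i$ is a differential on $S\otimes K$. We call $K$ \emph{good} if the fiber of this complex at every point of $U$ is exact in positive lengths. In that case
\[
\cV(K)=\operatorname{coker}\bigl(\partial\colon K_{(1)}\otimes\cO(-1)\to K_{(0)}\otimes\cO\bigr)
\]
is a vector bundle on $\PP^n$. Good modules are closed under summands, extensions and tensor products. On good modules, $\cV$ preserves short exact sequences and tensor products, and it vanishes on free modules.

\begin{lemma}\label{good}
The module $M_d$ is good, and $\cV_d=\cV(M_d)$ has rank $\binom{d+n-1}{n-1}$.
\end{lemma}

\begin{proof}
Let $v\in U$ have first nonzero coordinate $v_h$. At $v$, the element $\partial\tau_m$ is $v_ht_{m-h}^{p^h}$ plus a polynomial in the $t_j$ with $j<m-h$. These elements form a regular sequence, and $\Bbbk\otimes M$ is their Koszul complex. So the summand $M_d$ is good. If $h=0$, the relations eliminate $t_{n+1},t_{n+2},\dots$. The fiber of $\bigoplus_d\cV_d$ at $v$ is then $\Bbbk[u_1,\dots,u_n]$.
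\end{proof}

\begin{lemma}\label{core}
Let $K$ be a good module with no free summand. Then $K$ lies in lengths at most $n$, and its socle is $K_{(0)}$. The homology of $S\otimes K$ lies in length zero and is torsion free over $S$. The map $\Bbbk\otimes K_{(0)}\to H^0(\PP^n,\cV(K))$ is injective.
\end{lemma}

\begin{proof}
We use the acyclicity lemma \cite[Lemma~20.11]{Ei} in the following form. If $0\to F_r\to\dots\to F_0$ is a complex of finite graded free $S$-modules, $r\le n+1$, and the higher homology is supported at the origin, then the higher homology is zero. Observe also that a nonzero element of the socle of $K$ defines a nonzero homology class of $S\otimes K$.

Let $j$ be the greatest length in $K$, and suppose that $j>n$. The acyclicity lemma, applied to the top $n+2$ terms, shows that $K$ has no socle in lengths $\ge j-n$. Hence $Q_0\cdots Q_nx\ne0$ for every nonzero homogeneous $x\in K_{(j)}$. Then $\Lambda x$ is free, so it is injective and splits off. This contradiction shows that $j\le n$.

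The acyclicity lemma now applies to the whole complex. So the homology and the socle lie in length zero. The homology has projective dimension at most $n$, and therefore positive depth at the origin. It thus embeds in the sections over $U$ of its associated sheaf, which is locally free. This gives the remaining assertions.
\end{proof}

Choose a decomposition $M_d=K_d\oplus(\text{free})$, compatible with degree and length, in which $K_d$ has no free summand. Then $\cV(K_d)=\cV_d$. The bound on length lets us count the free summands.

\begin{definition}\label{omega}
Define polynomials $\Pi_d(x,z)$ by
\[
\sum_{d\ge0}\Pi_d(x,z)y^d=\prod_{i=1}^n\frac1{1-yx^{2(p^{n+1}-p^i)}}\ \prod_{l\ge0}\frac{1+y^{p^l}zx^{2p^{n+1+l}-1}}{1-y^{p^l}x^{2p^{n+1+l}-2}}.
\]
Regard $\Pi_d$ as a polynomial in $z$ over $\Z[x^{\pm1}]$, and divide it with remainder by $\prod_{i=0}^n(1+zx^{2p^i-1})$. Let $\Omega_d(x,z)$ be the quotient.
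\end{definition}

\begin{corollary}\label{count}
The number of free summands of $M_d$ with socle in degree $j$ is the coefficient of $x^j$ in $\Omega_d(x,1)$.
\end{corollary}

\begin{proof}
The polynomial $\Pi_d$ counts a basis of $M_d$ by degree and length. A free summand with socle in degree $j$ and length $c$ contributes $x^jz^c\prod_i(1+zx^{2p^i-1})$. The contribution of $K_d$ has degree at most $n$ in $z$, so it is the remainder.
\end{proof}

For example, when $n=1$ and $p=2$ the first nonzero quotient is $\Omega_3=x^{18}$. It records the class $Q_0Q_1(\tau_2\tau_3)$.

\subsection{Maps between the bundles}

\begin{proposition}\label{simple}
Every endomorphism of $\cV_d$ is a scalar. If $e\ge1$, every map $\cV_e\otimes\cV_d\to\cV_d$ is zero.
\end{proposition}

\begin{proof}
Fix a point $v$ with $v_0v_n\ne0$, and identify it with the additive polynomial $v(X)=\sum v_iX^{p^i}$. Its roots form an $n$-dimensional $\F_p$-vector space. Choose a basis $\theta_1,\dots,\theta_n$. The assignments
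\[
u_i\mapsto\sum_a\theta_a^{p^i}s_a,\qquad t_{n+1+l}\mapsto\sum_a\theta_as_a^{p^l}
\]
send $\partial\tau_{n+1+l}$ to $\sum_av(\theta_a)s_a^{p^l}=0$. The Moore matrix $(\theta_a^{p^i})_{1\le a,i\le n}$ is invertible. So these assignments identify the fiber of $\bigoplus\cV_d$ at $v$ with the graded ring $\Bbbk[s_1,\dots,s_n]$. A change of basis changes the $s_a$ by the corresponding element of $GL_n(\F_p)$.

Next we restrict to a line through $v$. Let $b(X)=\sum_{i<n}b_iX^{p^i}$ be the monic separable polynomial whose roots are the span of $\theta_1,\dots,\theta_{n-1}$. Then $b_0\ne0$, and $v$ is a multiple of $b^p-b(\theta_n)^{p-1}b$. So $v$ lies on the line $\mathbb L=\{\alpha b+\beta b^p\}$, at a point with $\alpha\beta\ne0$. Put
\[
z=\sum_{i<n}b_i^pu_{i+1},\qquad z_l=\sum_{i<n}b_it_{n+1+l-i}^{p^i}\quad(l\ge0).
\]
The length zero part of $\Bbbk\otimes M'$ is a polynomial ring on $z,z_0,z_1,\dots$ and $n-1$ further linear forms $g_1,\dots,g_{n-1}$ in the $u_i$. On $\mathbb L$ we have
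\[
\partial\tau_{n+1}=\alpha z_0+\beta z,\qquad\partial\tau_{n+1+l}=\alpha z_l+\beta z_{l-1}^p\quad(l\ge1).
\]
Let $\cL_j$ be the part of weight $jp^{n+1}$ in the quotient of $\cO_{\mathbb L}[z,z_0,z_1,\dots]$ by these relations. Then
\[
\cV_d|_{\mathbb L}=\bigoplus_{j=0}^d\Bbbk[g_1,\dots,g_{n-1}]_{d-j}\otimes\cL_j.
\]
Write $j=\sum j_lp^l$ in base $p$. The sheaf $\cL_j$ is free on $z^j$ where $\alpha\ne0$, and free on $\prod z_l^{j_l}$ where $\beta\ne0$. On the overlap, $z_l=(-\beta/\alpha)^{1+p+\dots+p^l}z^{p^l}$. So $\cL_j$ is a line bundle of degree
\[
\delta_j=\sum_lj_l(1+p+\dots+p^l)=j+\operatorname{ord}_p(j!).
\]
These degrees increase strictly with $j$, starting from $\delta_0=0$. At $v$ we have $z=b(\theta_n)^ps_n$. Hence the summands with $j\ge j'$ have as their fiber the forms divisible by $s_n^{j'}$.

Now let $\phi\colon\cV_e\otimes\cV_d\to\cV_d$ be a map, with $e\ge0$. A nonzero map of line bundles on $\mathbb L$ cannot lower degree. Since the basis of roots was arbitrary, we obtain the following for every nonzero linear form $\ell$ in the $s_a$ with coefficients in $\F_p$:
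\begin{equation}\label{divisible}
\text{if }\ell^j\mid f,\text{ then }\ell^j\mid\phi_v(f'\otimes f);\quad\text{if also }\ell\mid f',\text{ then }\ell^{j+1}\mid\phi_v(f'\otimes f).
\end{equation}

Suppose that $e\ge1$, and let $f'$ and $f$ be monomials. Some $s_a$ divides $f'$. By \eqref{divisible}, the form $\phi_v(f'\otimes f)$ is divisible by $s_af$. It has degree $d$, so it is zero. The points $v$ under consideration are dense, and therefore $\phi=0$.

Suppose that $e=0$. By \eqref{divisible}, every monomial is an eigenvector of $\phi_v$. Taking $\ell=s_a-s_{a'}$ shows that $s_af$ and $s_{a'}f$ have the same eigenvalue, for each monomial $f$ of degree $d-1$. So $\phi_v$ is a scalar. By density, $\phi$ is multiplication by a regular function on $\PP^n$, which is constant.
\end{proof}

\subsection{A vanishing line}

\begin{proposition}\label{vanishing}
If $t-s$ is odd and $t+s\ge0$, then $\Ext_A^{s,t}(H^*R,H^*R)=0$.
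\end{proposition}

\begin{proof}
Introduce an \emph{auxiliary degree} in which $v_i$ has degree $p^i$, each $t_m$ has degree $-1$, and each $\tau_m$ has degree $0$. The differential $\partial$ preserves it. In this proof we regard $\cV_d$ as a graded sheaf on $U$. The only higher cohomology of $\cO_U$ is $H^n(U,\cO)$, and it lies in auxiliary degrees at most $-(1+p+\dots+p^n)\le-n-1$. We first show that
\begin{equation}\label{bound}
H^j(U,\cV_d^\vee)\text{ lies in auxiliary degrees}\le dp^{n+1}-n-1\qquad(j\ge1).
\end{equation}

For $m>n$, take the free sheaf on the $m$ monomials $t_j^{p^{m-j}}$, $1\le j\le m$. Let $\cP_m$ be its quotient by the sections $(\partial\tau_r)^{p^{m-r}}$, $n<r\le m$. Their leading terms, as in Lemma~\ref{good}, show that these sections are independent at every point. So $\cP_m$ is a vector bundle of rank $n$.

The images of the $\cP_m$ generate the algebra $\bigoplus\cV_d$, and the $p$th power of a section of $\cP_m$ comes from $\cP_{m+1}$. Filter the algebra by the number of such generators in a product. The associated graded is a quotient of $\bigotimes_mT(\cP_m)$, where $T=\bigoplus T^e$ is the symmetric algebra modulo $p$th powers of linear elements. The ranks agree in each weight, because
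\[
\prod_{l\ge0}\Bigl(\frac{1-y^{p^{l+1}}}{1-y^{p^l}}\Bigr)^n=(1-y)^{-n}.
\]
So the quotient map is an isomorphism. Thus $\cV_d$ has a finite filtration whose subquotients are the bundles $\bigotimes_mT^{e_m}(\cP_m)$ with $\sum e_mp^m=dp^{n+1}$.

Call a graded bundle \emph{$B$-bounded} if it has a left resolution, possibly infinite, by finite free sheaves with generators in auxiliary degrees $\le B$. These bounds add under tensor product. By dimension shifting, the higher cohomology of a $B$-bounded bundle lies in degrees $\le B-n-1$.

The bundle $\cP_m$ is $0$-bounded by its definition. So is $\Phi(\cP_m)$, for any homogeneous strict polynomial functor $\Phi$. To see this, turn the two-term resolution into a simplicial one by the Dold--Kan correspondence, and apply $\Phi$ levelwise. The result is a resolution because the original one is locally split.

The line bundle $\det(\cP_m)^{-1}$ is free on a generator of degree $1+p+\dots+p^{m-1}<p^m$. We have $\cP_m^\vee\cong\bigwedge^{n-1}\cP_m\otimes\det(\cP_m)^{-1}$. Hence $T^e(\cP_m)^\vee$ has the form $\Phi(\cP_m)\otimes\det(\cP_m)^{-e}$, and it is $ep^m$-bounded. So $\cV_d^\vee$ is filtered by $dp^{n+1}$-bounded bundles, which proves \eqref{bound}.

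By change of rings and \eqref{algsplit}, the $\Ext$ groups in the statement are assembled from copies of $\Ext_\Lambda(\F_p,M_d^*)$, with $t$ lowered by $|w|$. It suffices to treat $w=1$. After extending scalars to $\Bbbk$, these groups are the cohomology of the complex $G=\Hom(M_d,S)$, which we grade by length.

A monomial $x\in M_d$ of length $\kappa$, with $\chi$ factors $t_j$ counted with multiplicity, has $|x|=2dp^{n+1}-2\chi-\kappa$. Moreover $\chi\le dp^n$ and $\kappa\le d$. The element $v_0^{a_0}\cdots v_n^{a_n}x^*$ has $s=\sum a_i$ and $t=\sum a_i(2p^i-1)-|x|$. Its auxiliary degree is $D=\sum a_ip^i+\chi$. Therefore
\[
t+s=2D+\kappa-2dp^{n+1}.
\]
Take a nonzero homogeneous class with $t-s$ odd, so that $\kappa$ is odd. There is an exact sequence
\[
\mathbb H^\kappa_{\{0\}}(G)\to H^\kappa(G)\to H^\kappa(U,\cV_d^\vee),
\]
whose first term is hypercohomology with support at the origin. If the class has nonzero image on the right, then $\kappa\le n$, and \eqref{bound} gives $t+s<0$. Otherwise it comes from the first term, which is a subquotient of $\Hom(M_d,H^n(U,\cO))$. Then $D<dp^n$, and $\kappa\le d$ again gives $t+s<0$.
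\end{proof}

\section{Constructing the splitting}\label{construction}

Over a $BP_*$-algebra, the $p$-typical curves $\sum^F_{m\ge0}a_mz^{p^m}$ form a group under $+_F$, and the coefficients $a_m$ are determined by the curve \cite[Chapter~III]{Ha}. Let $P=MU[t_1,t_2,\dots]$ and $t_0=1$. Put $\gamma_t(z)=\sum^F_{l\ge0}t_lz^{p^l}$, and define $y_m\in BP_*[t_1,t_2,\dots]$ by
\begin{equation}\label{ym}
[p]_F(\gamma_t(z))=\sum\nolimits^F_{i,l\ge0}v_it_l^{p^i}z^{p^{i+l}}=\sum\nolimits^F_{m\ge0}y_mz^{p^m}.
\end{equation}
Define $y'_m$, for $m>n$, by keeping only some of the terms:
\begin{equation}\label{ymprime}
\sum\nolimits^F_{i\ge0,\ l\ge1,\ i+l>n}v_it_l^{p^i}z^{p^{i+l}}=\sum\nolimits^F_{m>n}y'_mz^{p^m}.
\end{equation}
We will compare $R\wedge R$ with the $MU$-modules
\[
X=P/(y_m\mid m>n),\qquad X'=P/(y'_m\mid m>n).
\]
Modulo $I^2$, the formal sums in \eqref{ym} and \eqref{ymprime} are ordinary sums. So Lemma~\ref{koszul} identifies both $H^{MU}_*X$ and $H^{MU}_*X'$ with $M$, as modules over $\F_p[t_1,t_2,\dots]$ and over $\Lambda$.

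\subsection{The first model}

Identify $BP_*[t_1,t_2,\dots]$ with $BP_*BP$. We first express $y_m$ using the right unit $\eta$ as the structure map.

\begin{lemma}\label{estimate}
We have $y_m=\sum_J\eta(\alpha_{m,J})t^J$, where $\alpha_{m,J}\in I^{1+|t^J|/2}\subset BP_*$ and $\alpha_{m,0}=v_m$.
\end{lemma}

\begin{proof}
The series $\gamma_t$ is an isomorphism from $\eta_*F$ to $F$. So \eqref{ym} also equals
\[
\sum\nolimits^F_{i,l\ge0}t_l\,\eta(v_i)^{p^l}z^{p^{i+l}}.
\]
Give $\eta(\alpha)t^J$ filtration $a-|t^J|/2$ when $\alpha\in I^a$. This defines a decreasing multiplicative filtration. Each $t_l\eta(v_i)^{p^l}$ has filtration at least $1$, and every element of degree $2a$ has filtration at least $-a$.

By homogeneity of $F$, the element $y_m$ is a sum of terms of the following form: a product of $r\ge1$ factors $t_l\eta(v_i)^{p^l}$ and a coefficient of degree $2(r-1)$. Such a term has filtration at least $r-(r-1)=1$. Setting $t_l=0$ for $l\ge1$ gives $\alpha_{m,0}=v_m$.
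\end{proof}

To keep track of these filtrations we use Pstr\k{a}gowski's $H$-based synthetic spectra. They form a stable presentably symmetric monoidal $\infty$-category, with a $t$-structure compatible with tensor products and filtered colimits. The category has a symmetric monoidal smashing localization onto a full subcategory equivalent to spectra. We use this to regard a spectrum $Z$ as a synthetic spectrum. Write $\nu_jZ$ for its $j$-connective cover, so that $\nu Z=\nu_0Z$ is the synthetic analogue. We need the following facts from \cite[Section~4]{Ps} and \cite[Appendix~A]{BHS}. In them, $Y$ and $Z$ are bounded below and of finite type, and $\Sph^a$ is the uncompleted sphere.
\begin{itemize}
\item[(a)] The functor $\nu$ is lax symmetric monoidal. It preserves filtered colimits, and it preserves cofiber sequences that are short exact in homology. Also $\nu_i\Sph^a\otimes\nu_jZ\simeq\nu_{i+j}\Sigma^aZ$.
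\item[(b)] We have $[\nu Y,\Sigma^a(\nu_jZ/\nu_{j+1}Z)]\cong\Ext_A^{j+a,j}(H^*Z,H^*Y)$. A map $Y\to Z$ is zero in homology exactly when $\nu Y\to Z$ factors through $\nu_1Z$.
\item[(c)] If $Z$ is $p$-complete, then $\lim_j\nu_jZ=0$.
\end{itemize}

\begin{proposition}\label{first}
There is an equivalence of $MU$-modules $MU\wedge R\simeq X$.
\end{proposition}

\begin{proof}
Let $R_0$ be the quotient of $MU$ by all the $x_j$ and by the $v_m$ with $m>n$. By Proposition~\ref{vanishing}, the isomorphism $H^*R_0\cong H^*R$ supports no Adams differential. So $R\simeq R_0$ as spectra, and we may work with $R_0$. By (b), (c) and Proposition~\ref{vanishing},
\begin{equation}\label{noobstruction}
[\nu R_0,\Sigma\,\nu_j\Sigma^{2j}R_0]=0\qquad(j\ge0).
\end{equation}
Indeed, the contributing groups are $\Ext_A^{i+1,i-2j}(H^*R_0,H^*R_0)$ with $i\ge j$.

\emph{Step 1: a filtered quotient.} Put $\tilde y_m=\sum_J\alpha_{m,J}t^J\in P_*$. Let $N$ be the quotient of $P$ by the $x_j$ and by the $\tilde y_m$ with $m>n$.

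Let $P_j\subset P$ be the free $MU$-module on the monomials $t^J$ of degree $2j$. Connective covers are lax symmetric monoidal, so $\mathbf P=\bigoplus_j\nu_jP_j$ is a graded commutative algebra. Its localization is $P$. By (b), each $v_i$ lifts to $\nu_1MU$. So by Lemma~\ref{estimate} and (a), the element $\tilde y_m$ lifts to a map $\nu_{-1}\Sph^{2p^m-2}\to\mathbf P$. Lift $x_j$ to $\nu\Sph^{2j}\to\nu MU$. Let $\mathbf N$ be the quotient of $\mathbf P$ by all these lifts. Its localization is $N$.

The ideals $\bigoplus_{i\ge j}\nu_iP_i$ give a decreasing filtration $\mathbf N^j$ of $\mathbf N$. We claim that $\mathbf N/\mathbf N^1\simeq\nu R_0$. The $x_j$ form a regular sequence in $H_*MU$, so $(\nu MU)/(x)\simeq\nu(MU/(x))$. Each further quotient, by a lift of some $v_m$, is an extension of two objects of the form $\nu Z$, because $\Sigma\nu_{-1}Z=\nu\Sigma Z$. Objects that are the connective covers of their localizations are closed under extensions and filtered colimits. This proves the claim. It follows that $\mathbf N^j/\mathbf N^{j+1}$ is a finite sum of copies of $\nu_j\Sigma^{2j}R_0$.

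\emph{Step 2: a map $R_0\to N$.} By \eqref{noobstruction}, the equivalence $\nu R_0\to\mathbf N/\mathbf N^1$ lifts compatibly to every $\mathbf N/\mathbf N^j$. The localization of $\mathbf N^j$ is a $2j$-connective spectrum. So, after localizing and passing to the limit, we obtain a map of spectra $f\colon R_0\to N$.

Compare the unit $\nu MU\to\mathbf N/\mathbf N^j$ with the composite through $\nu R_0$. Their difference factors through $\mathbf N^1/\mathbf N^j$, which is $1$-connective. By (b), the composite $MU\to R_0\xrightarrow{f}N$ therefore induces the same map in homology as the unit $MU\to N$.

\emph{Step 3: comparison with $X$.} Regard the $t_l$ and $y_m$ as elements of $MU_*MU$, and put
\[
Z=(MU\wedge MU)/(\eta(x_j),\ y_m\mid m>n).
\]
The $\eta(x_j)$ form a regular sequence with quotient $MU_*BP=P_*$. The element $y_m$ is $v_m$ plus a polynomial in the $t_l$ and the $v_i$ with $i<m$. Hence
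\[
\pi_*Z\cong\pi_*X\cong\Z_p[v_1,\dots,v_n][x_j][t_1,t_2,\dots].
\]
Lemma~\ref{substitute}, for the left unit of $MU\wedge MU$, gives an equivalence $X\to Z$ of left $MU$-modules. For the right unit, it gives a unit-preserving map $N\to Z$ of right $MU$-modules. Extend $R_0\to N\to Z$ to a left $MU$-module map $g\colon MU\wedge R_0\to Z$.

By Step 2, the composite $MU\wedge MU\to MU\wedge R_0\xrightarrow{g}Z$ agrees with the quotient map on $H^{MU}_*$. The Hurewicz map $\pi_*Z/\fm=\F_p[t_1,t_2,\dots]\to H^{MU}_*Z=M$ is injective. So the two maps agree on homotopy modulo $\fm$. By Nakayama's lemma, $\pi_*g$ is surjective.

The source $MU_*R_0$ is $\pi_*R_0$ with one polynomial generator adjoined in each positive even degree. So the source and target of $\pi_*g$ are free over $\Z_p$, of the same finite rank in each degree. Thus $g$ is an equivalence.
\end{proof}

In particular, $R\wedge R\simeq R\wedge_{MU}X$ as left $R$-modules. The multiplication of $R$, rescaled by a unit if necessary, gives an $R$-module map
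\[
\epsilon\colon R\wedge_{MU}X\to R
\]
which induces the augmentation $M\to\F_p$ on $H^R_*$.

\subsection{The homogeneous model}

The terms of \eqref{ym} with $i+l\le n$ contribute to the higher $y_m$ through the formal sum. This is why the $y_m$ need not be polynomials in the generators of $M'$. We will absorb these contributions after a free extension.

We use one fact from Cartier theory \cite[Chapter~III]{Ha}. Over a $BP_*$-algebra $B$, there is a natural additive map from the $p$-typical Witt vectors of $B$ to the $p$-typical curves. We write it as $\xi\mapsto\langle\xi\rangle(z)$. It sends the Teichm\"uller vector $[a]$ to $az$. If $\log_F(z)=\sum\lambda_kz^{p^k}$, it is characterized by
\[
\log_F\langle\xi\rangle(z)=\sum_k\lambda_k\,\mathrm{gh}_k(\xi)\,z^{p^k},
\]
where $\mathrm{gh}_k$ is the $k$th ghost component.

\begin{proposition}\label{second}
There is an equivalence of left $R$-modules $R\wedge_{MU}X\simeq R\wedge_{MU}X'$.
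\end{proposition}

\begin{proof}
\emph{Step 1: a substitution.} Take two sets of variables $t'$ and $t''$, and put $\gamma'(z)=\sum^F_{l\ge1}t'_lz^{p^l}$. For $1\le j\le n$, define a Witt vector
\[
\alpha_j=[y_j(t'')]+\sum_{l=1}^j\bigl[v_{j-l}(t'_l)^{p^{j-l}}\bigr].
\]
Its $k$th component has degree $2p^k(p^j-1)$ and lies in the ideal generated by $I$. Modulo the $y'_m(t')$ and $y_m(t'')$ with $m>n$, equations \eqref{ym} and \eqref{ymprime} give
\begin{equation}\label{sum}
[p]_F(\gamma'+_F\gamma_{t''})=pz+_F\sum\nolimits^F_{1\le j\le n}\langle\alpha_j\rangle(z^{p^j}).
\end{equation}

For $1\le j\le n$ and $k\ge0$, adjoin variables $b_j$ of degree $2(p^j-1)$ and $\xi_{j,k}$ of degree $2p^k(p^j-1)$. Let $\xi_j$ be the Witt vector $(\xi_{j,0},\xi_{j,1},\dots)$. Let $r_{j,k}$ be the $k$th component of $[b_j]+p\xi_j$ minus the $k$th component of $\alpha_j$. Put
\[
Y=MU[t',t'',b,\xi]\big/\bigl(r_{j,k},\ y'_m(t'),\ y_m(t'')\mid m>n\bigr).
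\]
Define polynomials $g_l$, of degree $2p^l-2$, by
\[
\gamma_g=\gamma'+_F\gamma_{t''}-_F\sum\nolimits^F_{1\le j\le n}\langle\xi_j\rangle(z^{p^j}).
\]
Then $g_0=1$, and $g_l\equiv t'_l$ modulo the variables $t''$ and $\xi$. Modulo the relations defining $Y$, we have $\alpha_j-p\xi_j=[b_j]$. So \eqref{sum} gives
\[
[p]_F(\gamma_g)=pz+_F\sum\nolimits^F_{1\le j\le n}b_jz^{p^j}.
\]
Thus $y_m(g)$ lies in the ideal of relations for all $m>n$. Lemma~\ref{substitute} provides a unit-preserving map $X\to Y$ which is linear on homology for the substitution $t_l\mapsto g_l$.

\emph{Step 2: removing the new variables.} In characteristic $p$ we have $[b_j]+p\xi_j=(b_j,\xi_{j,0}^p,\xi_{j,1}^p,\dots)$. So modulo $\fm$, the $r_{j,k}$ form the regular sequence consisting of the $b_j$ and the $\xi_{j,k}^p$. Applying $H^{MU}_*$ shows that $MU[t',t'',b,\xi]/(r)$ is a free $MU[t',t'']$-module. A basis is given by the monomials $\xi^e$ whose exponents are all less than $p$. Hence
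\[
Y\simeq\bigvee_e\Sigma^{|\xi^e|}X'\wedge_{MU}X,\qquad H^{MU}_*Y\cong M\otimes M\otimes\F_p[\xi_{j,k}]/(\xi_{j,k}^p),
\]
and the variables act on homology in the evident way. Project onto the summand $e=0$, and form the composite
\[
R\wedge_{MU}X\to R\wedge_{MU}Y\to X'\wedge_{MU}(R\wedge_{MU}X)\xrightarrow{1\wedge\epsilon}R\wedge_{MU}X'.
\]
On $H^R_*$, the last two maps are the augmentations of the third and second tensor factors. They send $t''$ and $\xi$ to zero. So the composite induces a $\Lambda$-map $\phi\colon M\to M$ which is $\F_p[t_1,t_2,\dots]$-linear and has $\phi(1)=1$.

\emph{Step 3: $\phi$ is an isomorphism.} The complex $(M,Q_0)$ is the Koszul complex of $t_{n+1},t_{n+2},\dots$. Its homology is the cyclic module $\F_p[t_1,\dots,t_n]$, so $\phi$ is a quasi-isomorphism. The complex is semifree over $\F_p[t_1,t_2,\dots]$. Therefore $\phi$ remains a quasi-isomorphism modulo the $t_l$. There the differential is zero, so $\phi$ is an isomorphism modulo the $t_l$. By Nakayama's lemma and finite type, $\phi$ is an isomorphism.
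\end{proof}

\begin{corollary}\label{split}
There are finite $R$-modules $N_d$ with $H^R_*N_d\cong M_d$, and an equivalence of left $R$-modules
\[
R\wedge R\simeq\bigvee_{w\in W}\bigvee_{d\ge0}\Sigma^{|w|}N_d.
\]
\end{corollary}

\begin{proof}
Let $P^u=MU[u_n,\dots,u_0,t_{n+2},\dots]$. The inclusion of monoids gives a map $P^u\to P$, and $P$ is free over $P^u$ with basis $W$. Every $t_l^{p^i}$ in \eqref{ymprime} lies in $P^u_*$, and its weight equals the exponent of $z$ beside it. So $y'_m$ lies in $P^u_*$ and is homogeneous of weight $p^m$.

It follows that $X'\simeq\bigvee_{w\in W}\Sigma^{|w|}P^u/(y')$, and that $P^u/(y')$ can be formed in weight-graded modules. Its part $X_d$ of weight $dp^{n+1}$ is a finite $MU$-module. By Lemma~\ref{koszul}, $H^{MU}_*X_d=M_d$. Put $N_d=R\wedge_{MU}X_d$, and apply Propositions~\ref{first} and~\ref{second}.
\end{proof}

\section{Analyzing the summands}\label{summands}

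\subsection{The Eilenberg--Mac Lane summands}

The next lemma is a module version of Margolis's splitting theorem \cite{Mar}. At height two, compare \cite[Section~5.1]{Ta}.

\begin{lemma}\label{em}
There is a splitting $N_d\simeq C_d\vee V_d$ of finite $R$-modules with $H^R_*C_d\cong K_d$. The module $V_d$ is a wedge with one copy of $\Sigma^jH$ for each free summand of $M_d$ with socle in degree $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{koszul}, $H^R_*H$ is a free $\Lambda$-module of rank one, with socle in degree zero. For a finite $R$-module $N$, consider the maps of graded groups
\[
[H,N]^R_*\to\Hom_\Lambda(H^R_*H,H^R_*N),\qquad[N,H]^R_*\to\Hom_\Lambda(H^R_*N,H^R_*H).
\]
Since $H^R_*H$ is projective and injective, these are transformations of homology and cohomology theories in $N$.

Take $N=R$. The module $H=R/(v_0,\dots,v_n)$ is self-dual up to suspension, so all four groups are one-dimensional. The projection onto the top cell of $H$ and the inclusion of its bottom cell are nonzero on $H^R_*$. So both maps are bijective for $N=R$, and hence for every finite $N$.

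We can therefore realize the inclusion and projection of the free part of $M_d$ by maps $V_d\to N_d\to V_d$. Their composite is an equivalence. Let $C_d$ be the fiber of the second map.
\end{proof}

\subsection{Indecomposability}

\begin{proposition}\label{atomic}
Every map of spectra $f\colon C_d\to C_d$ acts by a scalar on the comodule primitives of $H_*C_d$. If this scalar is nonzero, then $f$ is an equivalence.
\end{proposition}

\begin{proof}
For a finite $R$-module $N$, the forgetful map gives an isomorphism
\[
A\otimes_\Lambda(H^R_*N)^*\to H^*N,
\]
since both sides are cohomology theories and they agree on $R$. Thus $H^*C_d=A\otimes_\Lambda K_d^*$.

Let $P^aQ^\varepsilon$ be the basis of $A$ dual to the monomials in the conjugate Milnor generators. Give each basis element the weight and length of its dual monomial. Milnor's formula (\cite{Mi}; see \cite[Lemma~2.1]{Le}) is
\[
Q_iP^a=P^aQ_i+\sum_{j\ge1}P^{a-p^ie_j}Q_{i+j},
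\]
where $e_j$ is the $j$th unit sequence. The group $H^*C_d$ has a basis of elements $P^aQ^\varepsilon\otimes\psi$, in which $Q^\varepsilon$ involves only indices greater than $n$. Give such an element the weight of $P^aQ^\varepsilon$, and the sum of the lengths of its two factors.

By Milnor's formula, $Q_i$ raises this length by one. The first term and the terms with $i+j>n$ preserve weight, and together they give the diagonal action on $M^*\otimes K_d^*$. The remaining terms lower weight. Dually, $H_*C_d$ is a length-graded $\Lambda$-module with a decreasing filtration such that
\[
\Fil^k/\Fil^{k+1}\cong\bigoplus_{\wt(w)+ep^{n+1}=k}wM_e\otimes K_d.
\]
Let $\pr\colon H_*C_d\to\Fil^0/\Fil^1=K_d$ be the projection.

Let $\phi$ be the length-preserving component of $\pr\circ f_*$. It is a $\Lambda$-map. For degree reasons it vanishes on $\Fil^r$ for some $r$. The modules $\Fil^k/\Fil^r$ are good, so $\phi$ induces a map of bundles $\cV(\Fil^0/\Fil^r)\to\cV_d$.

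We show by descending induction that this map vanishes on $\cV(\Fil^k/\Fil^r)$ for $k\ge1$. Given the statement for $k+1$, we obtain maps $\cV(wM_e\otimes K_d)=\cV_e\otimes\cV_d\to\cV_d$. By Proposition~\ref{simple}, such a map is zero if $e\ge1$, and it is a scalar $c$ if $e=0$. In the second case $w\ne1$. Take a nonzero homogeneous $x\in K_d$ of length zero, and lift $w\otimes x$ to a homogeneous $\tilde x\in\Fil^k$ of length zero. Then $\phi(\tilde x)$ and $cx$ define the same section of $\cV_d$. By Lemma~\ref{core} they are equal. Their degrees differ by $|w|>0$, so $c=0$. This completes the induction.

The map of bundles therefore factors through an endomorphism of $\cV(\Fil^0/\Fil^1)=\cV_d$, which is a scalar $\lambda$. By Lemma~\ref{core} again, $\phi=\lambda\pr$ on elements of length zero, and in particular $\lambda\in\F_p$.

The primitives of $H_*C_d$ are dual to $\F_p\otimes_AH^*C_d=\F_p\otimes_\Lambda K_d^*$. So $\pr$ identifies them with the socle of $K_d$, compatibly with length. By Lemma~\ref{core}, they all have length zero. Since $f_*$ preserves primitives, we get $\pr(f_*x)=\phi(x)=\lambda\pr(x)$ for primitive $x$. Thus $f_*x=\lambda x$.

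If $\lambda\ne0$, the kernel of $f_*$ is a bounded below comodule with no nonzero primitives, so it is zero. By finite type, $f_*$ is an isomorphism. So $f$ is an equivalence.
\end{proof}

\subsection{The main theorem and two consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
The splitting follows from Corollary~\ref{split} and Lemma~\ref{em}. Part (3) follows from Corollary~\ref{count}. Part (4) follows from \eqref{algsplit}, because the weight $pk$ part of $M$ is $\Sigma^{qk}B_{n-1}(k)$.

The Adams $E_2$-page for $C_d$ is $\Ext_\Lambda(\F_p,K_d)$. After extending scalars, it is the homology of $S\otimes K_d$. By Lemma~\ref{core}, it lies in even stems and is torsion free over $\F_p[v_0,\dots,v_n]$. So the spectral sequence collapses, and $\pi_*C_d$ is even and torsion free over $R_*$. Its rank is the Euler characteristic of $K_d$, which is the rank of $\cV_d$. This proves (2).

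By Proposition~\ref{atomic}, for each self-map $f$ of $C_d$, one of $f$ and $1-f$ is an equivalence. So the endomorphism ring is local. The Poincar\'e series of $H_*C_d$ determines that of $K_d$. Hence the spectrum $C_d$, up to suspension, determines both the rank of $\cV_d$ and the dimension of $K_d$. If $n\ge2$, the rank determines $d$. If $n=1$, then $K_d$ lies in lengths $0$ and $1$, and $\cV_d$ is a line bundle of degree $\delta_d$. So $\dim K_d=2\delta_d+1$, which determines $d$. Finally, $C_d$ is not a suspension of $H$, by (2). This proves (1).
\end{proof}

\begin{corollary}\label{retracts}
Every finite $R$-module retract of $R\wedge R$ is equivalent to a finite wedge of the indecomposable summands in Theorem~\ref{main}. It is determined up to equivalence by its relative homology as a $\Lambda$-module. In particular, the summands in \eqref{tatum} decompose as
\[
\Sigma^{qk}\BP2\wedge l_k\simeq\bigvee_{\substack{a+pb+p^2d=k\\0\le a<p^2,\ 0\le b<p,\ d\ge0}}\Sigma^{q(a+(p+1)b)}(C_d\vee V_d).
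\]
\end{corollary}

\begin{proof}
A finite retract is a retract of a finite subwedge. The modules $C_d$ and $H$ have local endomorphism rings, so the Krull--Schmidt theorem gives the first claim.

By Proposition~\ref{simple} and Lemma~\ref{core}, each degree zero endomorphism of $K_d$ acts on its socle by a scalar. So the $K_d$ are indecomposable $\Lambda$-modules. They are not free, and we saw above that they are distinct up to shift. The Krull--Schmidt theorem for $\Lambda$-modules gives the second claim. The last claim is the case $n=2$ of \eqref{algsplit}.
\end{proof}

\begin{proposition}\label{hopf}
Suppose that $p$ is odd and $n\ge2$, or that $p=2$ and $n\ge4$. Then there is no bounded below spectrum $Y$ with $R\wedge Y\simeq C_1$ as $R$-modules.
\end{proposition}

\begin{proof}
The module $M_1=K_1$ has basis $u_n,\dots,u_0,\tau_{n+1}$, in increasing order of degree, with $Q_i\tau_{n+1}=u_i$. Such a spectrum $Y$ would have $H_*Y\cong M_1$. Let $\iota$ be its bottom cohomology class. Then $Q_n\iota\ne0$ and $Q_{n-1}\iota=0$.

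Up to sign, $Q_n$ is the commutator of $P^{p^{n-1}}$ and $Q_{n-1}$, where $P^j$ means $Sq^{2j}$ if $p=2$. So $P^{p^{n-1}}\iota\ne0$. The bottom two cells of $Y$ would then form a complex on which $P^{p^{n-1}}$ acts nontrivially. In the stated range, this contradicts the Hopf invariant one theorems of Adams \cite{Ad} and Liulevicius \cite{Li}.
\end{proof}

\end{document}
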